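\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\qbar}{\overline{\mathbb Q}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Only finitely many attractors are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Tripathy deduced from the Zilber--Pink conjecture that the algebraic attractor points are not Zariski dense in the moduli space of Dolgachev Calabi--Yau varieties of dimension $2n-3$, for $n\ne3,4,6$. We prove unconditionally that there are only finitely many of them once $n$ is large. For odd $n$, finiteness holds exactly when $n\neq 3,5,9$.
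\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Statement of results}
This paper concerns a prediction from string theory, which Moore \cite{Mo} made for threefolds.

\begin{conj}[Attractor Conjecture]
Every attractor Calabi--Yau variety has a model over $\qbar$.
\end{conj}

\begin{defn}
A Calabi--Yau $d$-fold $X$ is an \emph{attractor} if some $\gamma\in H^d(X,\mb Z)$ has $\gamma^{d-1,1}=0$ and $\gamma^{d,0}\ne0$.
\end{defn}

Lam and Tripathy \cite{LT} tested the conjecture on the Dolgachev varieties of \cite{SXZ}. For $n\ge3$, these are crepant resolutions of the $n$-fold cyclic covers of $\mb P^{2n-3}$ branched along $2n$ hyperplanes. They form a locally complete family over $\mc M=\mc M_{0,2n}$, which has dimension $2n-3$, and the attractors are dense in it. Let $\mc A_n\subset\mc M$ be the set of attractors defined over $\qbar$. For $n=3,4,6$ it contains every attractor. For the other $n$, the main result of \cite{LT} is that the Zilber--Pink conjecture prevents $\mc A_n$ from being Zariski dense. We prove the following, without assuming any conjecture.

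\begin{thm}\label{thm:main}
Let $n\ne3,4,6$.
\begin{enumerate}
\item If $n$ is sufficiently large, then $\mc A_n$ is finite.
\item If $n$ is odd, then $\mc A_n$ is finite if and only if $n\ne5,9$.
\item The Zariski closure of $\mc A_n$ has dimension at most $1$ if $n\ne10$. It has dimension $1$ or $2$ if $n=10$.
\end{enumerate}
\end{thm}

So all but finitely many Dolgachev attractors are transcendental in every large odd dimension, and in every dimension $d\equiv3\pmod4$ other than $3,7,15$. In dimensions $7$, $15$ and $17$ there are explicit curves containing infinitely many algebraic attractors.

The threshold in (1) is computable, but we have not optimized it. We do not decide finiteness for the even $n\neq10$ below it. The theorem says nothing about threefolds.

\subsection{History of the problem and related works}
The translation of the attractor condition into a statement about curves, and the use of W\"ustholz's theorem to produce a CM factor of the Jacobian, are due to Lam and Tripathy, who build on Shiga--Wolfart \cite{SW}. Proofs of the Zilber--Pink conjecture were announced in December 2026 by Alp\"oge and a collaborator and by OpenAI \cite{OAI}; see the account in \cite{DO}. Granting them, the non-density theorem of \cite{LT} is unconditional. We do not use these announcements. The Zilber--Pink conjecture leaves open which proper subvarieties carry infinitely many algebraic attractors, and this is the main question answered here.

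Our counting argument follows the Pila--Zannier strategy as developed in \cite{HP,DR}. As in Tsimerman's work \cite{Ts}, large Galois orbits come from a height bound combined with estimates of Masser--W\"ustholz. Baldi and Ullmo \cite{BU} applied the Ax--Schanuel theorem to totally geodesic subvarieties of non-arithmetic ball quotients. Lifting flat forms to the total space of a family and taking their wedge product is a known technique; see \cite{LZ,PT}. The local theory of colliding branch points is that of Deligne--Mostow \cite{DM}.

\subsection{Outline of proof of Theorem \ref{thm:main}}
An algebraic attractor gives a cyclic cover of $\mb P^1$ whose Jacobian has a CM factor. We bound the height of the attractor by the logarithm of the degree of this factor, and deduce that its Galois orbit is large. Point counting then confines almost all algebraic attractors to finitely many \emph{arithmetic} subvarieties of $\mc M$, whose periods are those of an arithmetic ball quotient.

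Over such a subvariety the curves carry holomorphic forms with constant periods. The wedge product of these forms is a nonzero polynomial, and its degree bounds the dimension of the subvariety. This gives (3).

To exclude arithmetic curves we estimate their hyperbolic area in two ways. The wedge product shows that the area is small compared with the number of boundary points at which the branch points collide only in small groups. A local analysis shows that each such point is an elliptic point of large order. Since the monodromy group is discrete, the area must then be large.

\subsection{Outline of the rest of the paper}
Section \ref{sec:dolg} recalls the setting and constructs the exceptional curves. Section \ref{sec:height} treats heights, and Section \ref{sec:unlikely} contains the counting argument. We bound the dimension of arithmetic subvarieties in Section \ref{sec:dim} and exclude arithmetic curves in Section \ref{sec:curves}.

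\subsection{Notations and conventions}
Put $\zeta=e^{2\pi i/n}$ and $K=\mb Q(\zeta)$. A \emph{unit} $r$ is an element of $(\mb Z/n)^\times$, represented in $[1,n-1]$, and $\sigma_r$ is the automorphism $\zeta\mapsto\zeta^r$. We write $\|\cdot\|$ for the Hodge norm. The \emph{connected monodromy group} of a local system is the identity component of the Zariski closure of its monodromy. In Sections \ref{sec:height} and \ref{sec:unlikely}, implied constants depend only on $n$.

\section{Dolgachev Calabi--Yau varieties}\label{sec:dolg}
\subsection{The associated curves}
To $x=(x_1,\dots,x_{2n})\in\mc M$ we attach
\[
C\colon\ y^n=f(z)=\prod_i(z-x_i),\qquad \omega=dz/y .
\]
A change of the coordinate $z$ multiplies $\omega$ by a constant. Let $V_r\subset H^1(C,\mb C)$ be the eigenspace of the deck group containing $dz/y^r$. It has dimension $2n-2$, and
\[
V_r^{1,0}=\{p(z)\,dz/y^r:\deg p\le 2r-2\}.
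\]
The cup product pairs $V_r$ with $V_{-r}=\overline{V_r}$, and $V_r^{1,0}$ annihilates $V_{-r}^{1,0}$. The Hermitian intersection form has signature $(1,2n-3)$ on $V_1$, so $[\omega]$ lies in a ball $\mb B\subset\mb P(V_1)$.

Let $V=V_1\cap H^1(C,K)$. For $v\in V$ and a unit $r$, put $v_r=\sigma_rv\in V_r$. For a $K$-subspace $W\subset V$, let $W_r$ be the complex span of $\sigma_rW$. The map $v\mapsto\sum v_r$ identifies $V$ with a Hodge substructure of $H^1(C,\mb Q)$.

\begin{prop}[{\cite[\S3]{DM}, \cite[\S1]{Lo}}]\label{prop:torelli}
Consider two or more distinct points $z_l$ with multiplicities $0<k_l<n$. Take them modulo M\"obius maps if $\sum k_l=2n$, and modulo affine maps if $\sum k_l<n$. In both cases the periods of $\prod(z-z_l)^{-k_l/n}dz$ are not all zero, and they define a local isomorphism from the space of configurations to projective space. In particular $x\mapsto[\omega]\in\mb B$ is a local isomorphism.
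\end{prop}

\subsection{Algebraic attractors}
\begin{thm}[{\cite[\S\S3.3--3.5]{LT}}]
The Dolgachev variety over $x$ is an attractor if and only if $V\cap\mb C\omega\ne0$. It has a model over $\qbar$ if and only if $x\in\mc M(\qbar)$.
\end{thm}

The next statement is essentially contained in \cite[\S4.1]{LT}.

\begin{prop}\label{prop:split}
The following are equivalent:
\begin{enumerate}
\item[(a)] $x\in\mc A_n$;
\item[(b)] there is a nonzero $v\in V\cap\mb C\omega$ such that each $v_r$ has type $(1,0)$ or $(0,1)$;
\item[(c)] $\omega$ vanishes on an abelian subvariety $B\subset\Jac C$ of codimension $\phi(n)/2$ that is stable under the deck group.
\end{enumerate}
In particular $\mc A_n$ is stable under $\mathrm{Gal}(\qbar/\mb Q)$.
\end{prop}
\begin{proof}
Conditions (b) and (c) correspond by taking $H_1(B)$ to be the annihilator of $\bigoplus\mb Cv_r$. By W\"ustholz's theorem \cite{Wu,SW}, the cycles on which a holomorphic form over $\qbar$ has zero period are the homology of an abelian subvariety. So (a) implies (c). Conversely, (c) is invariant under $\mathrm{Aut}(\mb C)$, and (b) holds for only countably many $x$. Such an $x$ is therefore algebraic.
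\end{proof}

\subsection{Three exceptional curves}
\begin{prop}\label{prop:examples}
The set $\mc A_n$ is infinite for $n=5,9,10$.
\end{prop}
\begin{proof}
Let $z\mapsto u$ be the quotient of $\mb P^1$ by a finite group, with ramification index $e_j$ over $b_j$ for $j=1,2,3$, as follows:
\[
\begin{array}{c|c|c}
n&(e_1,e_2,e_3)&(a_1,a_2,a_3,a_4)\\\hline
5&(2,2,2)&(3,3,3,1)\\
9&(2,2,4)&(5,5,7,1)\\
10&(3,3,2)&(7,7,5,1)
\end{array}
\]
Let $b_4$ be a variable point, and put $e_4=1$. We have $\sum a_j=2n$ and $e_j(n-a_j)-n\in\{0,-1\}$. So $du^n/\prod(u-b_j)^{a_j}$ pulls back to a multiple of $dz^n/f(z)$, where $f$ has $2n$ simple roots. Hence $C$ maps equivariantly onto the curve $w^n=\prod(u-b_j)^{a_j}$, and $\omega$ is a pullback.

This gives a plane $W\subset V$ with $\omega\in W_1$. Here $W_r$ is a Hodge substructure with $\dim W_r^{1,0}=\sum_j\{ra_j/n\}-1$, where braces denote fractional parts. The units with $1<r<n/2$ are given by $(n,r)=(5,2),(9,2),(9,4),(10,3)$, and this dimension is $0$ in each case. Thus (b) holds whenever $[\omega]\in\mb P(W)(K)$. As $b_4$ varies, $[\omega]$ fills an open subset of $\mb P(W_1)$, which contains infinitely many such points.
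\end{proof}

\section{Heights and Galois orbits}\label{sec:height}
\subsection{A height bound}
For a partition $\pi$ of the indices into $n$ pairs, let $I_\pi=\prod_{\{i,j\}\in\pi}(x_i-x_j)$. Define $h(x)$ to be the Weil height of the projective point $[I_\pi]_\pi$. This point does not depend on $z$. Every cross-ratio is of the form $\pm I_\pi/I_{\pi'}$, so we may choose $z$ such that the $x_i$ lie in $\mb Q(x)$ and have height $\ll1+h(x)$.

Let $x\in\mc A_n$. Let $A$ be the complement of $B$ with respect to the principal polarization, and let $\Delta$ be its degree. Since $A$ has complex multiplication by $\mb Z[\zeta]$, it is the image of an equivariant embedding $j\colon A_0\to\Jac C$, with $A_0$ in a fixed finite list. Fix on each $A_0$ an invariant polarization and a basis of algebraic eigenforms.

The polarization induced by $j$ differs from the fixed one by a totally positive element of $K\cap\mb R$ of norm $\ll\Delta$. After composing $j$ with an element of $\mb Z[\zeta]^\times$, all conjugates of this element are $\ll\Delta$. Then
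\begin{equation}\label{eq:dj}
\|dj\|\ll\Delta^{1/2}\quad\text{at every complex embedding.}
\end{equation}
By pushing forward a fixed cycle, we may take the vector $v$ of Proposition \ref{prop:split} to be integral with $\|v_r\|\ll\Delta^{1/2}$ for all $r$.

\begin{prop}\label{prop:height}
We have $h(x)\ll\log2\Delta$.
\end{prop}
\begin{proof}
Write $j^*\omega=c\,\omega_0$, where $\omega_0$ is one of the fixed eigenforms and $c\ne0$. Work over a number field over which all this is defined and $C$ is semistable. For a place $\nu$, put $M_\nu=\max_\pi|I_\pi|_\nu$.

Let $\nu$ be finite. Let $|\cdot|$ be the absolute value on the function field given by a component of the special fibre, and let $\rho=|z-x_l|$ be the least of the $|z-x_i|$. Then $\rho|x_i-x_j|\le|z-x_i||z-x_j|$, so $|f|\ge\rho^nM_\nu$. Now $\omega=y^{-1}(z-x_l)\,d\log(z-x_l)$, and a logarithmic differential is integral along the component. Hence $\omega$ has norm at most $M_\nu^{-1/n}$ for the lattice of N\'eron differentials. The same bound holds for $j^*\omega$.

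Let $\nu$ be infinite. Put $\rho(z)=\min|z-x_i|$, and let $\delta$ and $\delta'$ be the least and greatest of the $|x_i-x_j|$. As before, $|f|\ge2^{-n}\rho^nM_\nu$. We estimate $\int|f|^{-2/n}$ on three regions.
\begin{itemize}
\item The region $\delta/2\le\rho\le\delta'$ contributes $\ll M_\nu^{-2/n}\log(2\delta'/\delta)$.
\item On $|z-x_i|\le\delta/2$, the minimum principle for $f/(z-x_i)$ gives $|f|\gg M_\nu\delta^{n-1}|z-x_i|$. The contribution is $\ll M_\nu^{-2/n}$.
\item On $\rho\ge\delta'$ we have $|f|\ge\rho^{2n}$. The contribution is $\ll\delta'^{-2}\le M_\nu^{-2/n}$.
\end{itemize}
By \eqref{eq:dj}, it follows that $|c|_\nu^2\ll\Delta M_\nu^{-2/n}\log(2\delta'/\delta)$.

The mean of $\log(2\delta'/\delta)$ over the complex embeddings is $\ll1+h(x)$. The product formula for $c$ and the concavity of the logarithm now give
\[
0\le-\tfrac1nh(x)+\tfrac12\log\Delta+\tfrac12\log(1+h(x))+O(1).\qedhere
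\]
\end{proof}

\subsection{Large Galois orbits}
\begin{prop}\label{prop:galois}
If $x\in\mc A_n$ has degree $d$ over $\mb Q$, then $\Delta\ll d^{O(1)}$ and $h(x)\ll\log2d$.
\end{prop}
\begin{proof}
By Masser--W\"ustholz \cite{MW}, the discriminant of $\End(\Jac C)$ for the Rosati trace form is bounded by a polynomial in $d$ and the Faltings height. The latter is $\ll1+h(x)$. Let $R$ be the subring commuting with the deck group. Averaging a reduced basis over the deck group shows that the discriminant $N$ of $R$ obeys a bound of the same shape.

Since $V_1^{1,0}$ is a line, $R$ preserves $\mb C\omega$, and hence $B$. It is stable under the Rosati involution, so it also preserves $A$. The projector $e$ onto $A$ therefore satisfies $\mathrm{tr}(\psi e)=\mathrm{tr}(\psi\mid H_1(A,\mb Z))\in\mb Z$ for all $\psi\in R$. Thus $Ne\in R$, and $N$ kills $A\cap B$, which is the kernel of the polarization on $A$. So $\Delta\ll\big(d(1+h(x))\big)^{O(1)}$. Now apply Proposition \ref{prop:height}.
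\end{proof}

\section{Unlikely intersections}\label{sec:unlikely}
\subsection{Arithmetic subvarieties}
\begin{defn}\label{def:arith}
An irreducible subvariety $Z\subset\mc M$ of dimension $m\ge1$ is \emph{arithmetic} if on its normalization there is a $K$-local system $W\subset V$ of rank $m+1$ with the following properties.
\begin{enumerate}
\item We have $\omega\in W_1$, and the connected monodromy group of $W_1$ is $\SL(W_1)$.
\item Each $W_r$ is a subvariation of Hodge structure. Either it is \emph{definite}, that is, purely of type $(1,0)$ or $(0,1)$, or it is isomorphic to $W_1$ or $W_{-1}$ on a finite \'etale cover.
\end{enumerate}
We call $r$ a \emph{twin} if $W_r\cong W_1$ on such a cover.
\end{defn}

The branches of $Z$ are linear in period coordinates, so its normalization is smooth and immersed. If $m=1$, then $W_{-1}\cong W_1$ on a finite cover, so $W_r$ is definite unless $r$ is a twin.

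\begin{thm}\label{thm:structure}
There are finitely many arithmetic subvarieties such that all but finitely many points of $\mc A_n$ have a Galois conjugate in one of them.
\end{thm}

We use two forms of the Ax--Schanuel theorem. The second is needed only in Section \ref{sec:dim}.

\begin{thm}\label{thm:AS}
Let $Z$ be a smooth irreducible variety.
\begin{enumerate}
\item \cite[Theorem 1.1]{BT} Take a polarized integral variation of Hodge structure on $Z$ with connected monodromy group $H$. Let $\check D$ be the $H(\mb C)$-orbit of its Hodge filtration. If a Zariski dense irreducible analytic germ in $Z$ has its periods in an algebraic subvariety $\mc Y\subset\check D$, then its dimension is at most $\dim Z-\mathrm{codim}\,\mc Y$.
\item \cite[Theorem A]{BCFN} Take a regular singular flat principal $G$-bundle on $Z$, with $G$ connected semisimple and the monodromy Zariski dense. Let $\mc Y$ be an algebraic subvariety of the bundle. If a component of the intersection of $\mc Y$ with a leaf has dimension greater than $\dim\mc Y-\dim G$, then it lies over a subvariety on which the monodromy is not Zariski dense.
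\end{enumerate}
\end{thm}

\subsection{Arcs}
Cover $\mc M(\mb C)$ by finitely many products $U$ of discs and sectors in charts of $\overline{\mc M}_{0,2n}$. On each $U$ the local system $V$ is trivial, and the Hodge filtration is definable in $\mb R_{\rm an,exp}$ \cite{BKT}. Fix $U$ and a set $\Phi\ni1$ of units containing exactly one of each pair $\pm r$. Then $V\otimes_{\mb Q}\mb R=\prod_{r\in\Phi}V_r$. Put
\[
\mc Z=\{(v,x)\in(V\otimes_{\mb Q}\mb R)\times U:\ 0\ne v_r\in V_r^{1,0}(x)\text{ for }r\in\Phi\}.
\]
An \emph{arc} is a continuous definable map $\tau\mapsto(v(\tau),x(\tau))$ from $[0,1]$ to $\mc Z$, analytic on $(0,1)$, with $v(\tau)$ semialgebraic and $x(\tau)$ nonconstant. It is \emph{straight} if $v(\tau)$ is affine in $\tau$.

\begin{lem}\label{lem:arc}
Take an arc starting at $(v,x)$. Let $Z$ be the Zariski closure of its image in $\mc M$, let $H$ be the connected monodromy group over $\mb Q$ of $V$ on $Z$, and let $W_1$ be the span of $H(\mb C)v_1$.

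Then $H_{\mb C}$ acts on $W_1$ as $\SL(W_1)$, through one simple factor $H_1$. The component $\Omega$ of $\{\omega\in W_1\}\subset U$ through $x$ has Zariski closure $Z$, and $\dim Z=\dim\Omega$. The product $H'$ of the other simple factors satisfies
\begin{equation}\label{eq:Hprime}
H'v_r\subset V_r^{1,0}(x)\qquad(r\in\Phi).
\end{equation}
Only countably many pairs $(H,\Omega)$ arise in this way.
\end{lem}
\begin{proof}
The periods of $Z$ lie in a Hermitian symmetric $H(\mb R)^+$-orbit. Its image in $\mb B$ is totally geodesic, so it equals $\mb B\cap\mb P(W_1)$. This gives the first claim, and $\check D\to\mb P(W_1)$ is a bundle with connected fibres.

Let $\mc T\subset\prod_{r\in\Phi}\mb P(V_r)$ be the Zariski closure of the points $([v_r(\tau)])_r$. It is an irreducible curve. Inside $\mc T\times\check D$, consider the locus where $v_r\in F^1V_r$ for all $r\in\Phi$, and take a component containing the arc. By Theorem \ref{thm:AS}(1), applied to its image in $\check D$, it has dimension at least $\dim\check D-\dim Z+1$. It lies in the irreducible variety $\mc T\times_{\mb P(W_1)}\check D$, of dimension $\dim\check D-\dim\mb P(W_1)+1$.

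Proposition \ref{prop:torelli} gives $\dim Z\le\dim\mb P(W_1)$. So equality holds, and our component is the whole fibre product. Since $H'$ fixes $v_1$, this proves \eqref{eq:Hprime}.

Finally, there are countably many $\mb Q$-groups $H$. Each determines $W_1$, as the only irreducible constituent of $V_1$ on which $H(\mb R)$ acts with unbounded image.
\end{proof}

\begin{lem}\label{lem:rational}
Let $(H,\Omega)$ be as in Lemma \ref{lem:arc}. Suppose that some $(v,x)\in\mc Z$ with $v\in V$ and $x\in\Omega$ satisfies \eqref{eq:Hprime}. Then $Z$ is arithmetic, and a straight arc starts at $(v,x)$.
\end{lem}
\begin{proof}
Let $W$ be the $K$-span of $H(\mb Q)v$. Its complex span is $W_1$, which is monodromy invariant because it is spanned by the values of $\omega$. By Galois conjugation, $H_{\mb C}$ acts on $W_r$ as $\SL(W_r)$, through a simple factor $H_r$. The Hodge cocharacter at $x$ normalizes $H$ \cite{An} and preserves $\mb Cv_r$. So it preserves $W_r$, and $W_r$ is a subvariation.

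Let $r\in\Phi$. If $H_r\ne H_1$, then $W_r$ has type $(1,0)$ by \eqref{eq:Hprime}. If $H_r=H_1$, then $W_r$ is isomorphic as an $H$-module to $W_1$ or to its dual $W_{-1}$. By Schur's lemma the two Hodge cocharacters then agree up to a scalar, so the isomorphism respects Hodge types. Thus $Z$ is arithmetic.

Choose $N\in\mathrm{Lie}\,H_1$ of square zero on $W_1$ with $Nv_1\ne0$. Then $v_r+\tau Nv_r$ defines a straight arc for small $\tau$.
\end{proof}

\subsection{Counting}
\begin{proof}[Proof of Theorem \ref{thm:structure}]
The initial points of straight arcs form a definable subset of $\mc Z$. Decompose it into finitely many connected analytic cells. By Lemma \ref{lem:arc}, each cell is covered by countably many closed analytic subsets, each defined by \eqref{eq:Hprime} and $x\in\Omega$ for some pair $(H,\Omega)$. So one pair serves for the whole cell. If the cell contains a point with $v\in V$, the corresponding $Z$ is arithmetic by Lemma \ref{lem:rational}. Letting $U$ and $\Phi$ vary, we obtain finitely many arithmetic subvarieties.

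Let $x\in\mc A_n$ have degree $d$. By Proposition \ref{prop:galois}, each conjugate of $x$ carries an integral vector $v$ of Hodge norm $\ll d^{O(1)}$. By Liouville's inequality, its distance to the boundary is at least $\exp(-O(d\log2d))$. On $U$, the Hodge norm and a constant norm differ by at most a power of the logarithm of this distance \cite{CKS}. So for some $U$ and $\Phi$ we obtain $\gg d$ points of $\mc Z$ with distinct second coordinates, whose first coordinates are rational of height $\ll d^{O(1)}$.

We apply the counting theorem of Habegger--Pila \cite[Corollary 7.2]{HP}, in the form \cite[Theorem 9.1]{DR}. It says that a set of such points of height at most $N$, with more than $c(\epsilon)N^\epsilon$ distinct second coordinates, contains the initial point of an arc. So if $d$ is large, an arc starts at one of our points. By the two lemmas a straight arc does too, and this conjugate lies in one of our subvarieties. If $d$ is bounded, then so is $h(x)$, and Northcott's theorem leaves finitely many $x$.
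\end{proof}

\section{The dimension of arithmetic subvarieties}\label{sec:dim}
\subsection{Clusters}\label{sec:clusters}
Let $x(t)$, $0<|t|\ll1$, be a punctured germ of an algebraic curve in $\mc M$. Choose $z$ so that the $x_i(t)$ are holomorphic at $0$ and have at least three distinct limits, each attained at most $n$ times.

A \emph{cluster} is an equivalence class $S$ for the relation $x_i-x_j=O(t^{e})$, with $e=e_S\ge1$, which breaks up when $e$ is replaced by $e+1$. Put $k=k_S=|S|$, $T=t^e$ and $w=(z-x_i)/T$ for some $i\in S$. Then
\[
\omega=t^{\alpha_S}\Big(c\prod_{l\in S}(w-w_l)^{-1/n}+o(1)\Big)dw,\qquad c\ne0 .
\]
For a maximal cluster $\alpha_S=e(1-k/n)$, and $\alpha_S$ increases strictly on passing to a smaller cluster. If $k<n$, then by Proposition \ref{prop:torelli} some period of $\omega$ over a cycle near $S$ has size $\asymp|t|^{\alpha_S}$.

Suppose that no cluster has size $n$. Cutting along small circles around the maximal clusters gives an orthogonal decomposition
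\[
V=V^0\oplus\bigoplus_SV^S,
\]
where $V^0$ consists of the classes with no periods near the clusters. Faithful characters of the deck group do not occur in the cohomology of the dual graph of the stable limit of $C$. So for each unit $r$ the Hodge decomposition of $V_r$ converges, and its limit respects this decomposition. The form $\omega$ tends to a nonzero element of $V^0_1$.

Suppose moreover that $S$ is disjoint from all other clusters, and write $p=\sum p_j(z-x_i)^j$. Near $S$, up to a holomorphic factor tending to a nonzero constant,
\begin{equation}\label{eq:bubble}
\frac{p\,dz}{y^r}=\sum_jb_j\frac{w^j\,dw}{\prod_{l\in S}(w-w_l)^{r/n}},\qquad b_j=p_jT^{j+1-kr/n}.
\end{equation}
For a unit $r$, the terms with $0\le j\le k-2$ give a basis of the $(k-1)$-dimensional space $V_r^S$. Indeed, a nonzero exact form has a numerator of degree at least $k-1$. If $p\,dz/y^r$ has bounded norm, then all $p_j$ are bounded. Solving for $b_0,\dots,b_{k-2}$ then shows that
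\begin{equation}\label{eq:small}
\text{if the periods near $S$ are $O(\epsilon)$, then }b_j=O\big(\epsilon+|T|^{k(n-r)/n}\big)\text{ for all }j.
\end{equation}

Now let the germ lie in an arithmetic subvariety $Z$ and have at least one cluster. Call it \emph{simple} if no cluster has size $n$ and $W^0=W\cap V^0$ is a hyperplane of $W$. In that case the periods of $\omega$ near the clusters are all proportional. Hence the clusters are disjoint, they have a common exponent $\alpha=e_S(1-k_S/n)$, and $\omega\in W_1^0+O(t^\alpha)$.

\begin{lem}\label{lem:cusp}
If $\dim Z=1$, a germ with a cluster is either simple or a \emph{cusp}. At a cusp, the only cluster has size $n$, we have $\|\omega\|^2\asymp|\log t|$, and the monodromy on $W$ has infinite order.
\end{lem}
\begin{proof}
If no cluster has size $n$, then $W_1^0$ is a proper subspace of $W_1$ containing the limit of $\omega$. So the germ is simple.

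If some cluster has size $n$, then $\|\omega\|^2\asymp|\log t|$. So some period is unbounded, and the monodromy has infinite order. The period around this cluster has a nonzero limit. All periods lie in the span of these two functions, so no nonzero period tends to $0$. Hence there is no cluster of size less than $n$.
\end{proof}

\subsection{Twins}
For $\eta=p\,dz/y^r$ with $1\le r<n$, put $\theta=(n-r)/(n-1)$ and
\[
\Psi_i(\eta)=|p(x_i)|\,|f'(x_i)|^{-(r-1)/(n-1)}\,\|\omega\|^\theta .
\]
This equals $|c(\eta)|\,|c(\omega)|^{-\theta}\|\omega\|^\theta$, where $c(\eta)$ and $c(\omega)$ are the coefficients of $(z-x_i)^{-r/n}dz$ and $(z-x_i)^{-1/n}dz$. It is therefore independent of the coordinate at $x_i$.

\begin{prop}\label{prop:twins}
Let $r$ be a twin for an arithmetic subvariety of dimension $m$. If $m\ge2$, then $r=1$. If $m=1$, then $r^2\equiv1\pmod n$.
\end{prop}
\begin{proof}
Pass to a finite cover and let $\iota\colon W_1\to W_r$ be the isomorphism. It is unique up to a scalar, so it is a similitude and can be defined over $K$. Call a simple germ \emph{aligned} if $\iota W_1^0=W_r^0$.

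\emph{Claim: if there is a curve all of whose boundary germs are aligned or cusps, then $r=1$.} Write $\iota\omega=p\,dz/y^r$. Since $\deg p<2n$, there is an $i$ with $p(x_i)\not\equiv0$ on the curve. Put $\psi=\Psi_i(\iota\omega)/\|\omega\|$. If $r\ne1$, then $\theta<1$, and $\log\psi$ is subharmonic and nonconstant, because $-\log\|\omega\|$ is a potential for the hyperbolic metric.

Consider a boundary germ. If $i$ lies in no cluster of size less than $n$, then in a suitable coordinate $|c(\omega)|\asymp1$ and $c(\iota\omega)\ll\|\omega\|$. So $\psi\ll|\log t|$. Otherwise we compute in the coordinate $w$, where $|c(\omega)|\asymp|t|^\alpha$. By alignment and \eqref{eq:small},
\[
c(\iota\omega)\ll|t|^\alpha+|T|^{k(n-r)/n}\ll|t|^{\theta\alpha},
\]
so $\psi$ is bounded. Thus $\log\psi$ extends subharmonically to the complete curve. This is impossible, and the claim follows.

For any simple germ, $W_r^0$ is a Hodge substructure in the limit, where $W_r^{1,0}$ is spanned by $\iota\omega(0)$. Hence
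\begin{equation}\label{eq:dichotomy}
\iota\omega(0)\in W_r^0\quad\text{or}\quad\iota\omega(0)\perp W_r^0.
\end{equation}

Let $m\ge2$. Compactify $Z$ by a normal variety finite over $(\mb P^1)^{2n}/\!/\SL_2$. This quotient has finitely many strictly semistable points, so a general complete intersection curve avoids them. Near a general point of a boundary divisor, the limiting configuration has $m-1$ moduli. So does $[\omega(0)]$, by Proposition \ref{prop:torelli}. Thus $W^0$ is a hyperplane, and $[\omega(0)]$ fills an open subset of $\mb P(W_1^0)$. The second case of \eqref{eq:dichotomy} holds for at most one point of this set. So $\iota W_1^0=W_r^0$, and the claim applies.

Let $m=1$. By \eqref{eq:dichotomy}, the semilinear map $\sigma_r^{-1}\iota$ of $W$ permutes the two lines $W^0$ and $W^{0\perp}$. Its square therefore fixes them. The map $\sigma_{r^2}(\sigma_r^{-1}\iota)^2$ is a flat isomorphism $W_1\to W_{r^2}$. So $r^2$ is a twin for which every simple germ is aligned, and the claim applies to $r^2$.
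\end{proof}

\subsection{Forms with constant periods}
Suppose that $W_r$ has type $(1,0)$, and put $s=n-r$. Locally on the normalization of $Z$, choose coordinates $t_1,\dots,t_m$ and a flat orthonormal basis $\eta_0,\dots,\eta_m$ of $W_r$. Let $R_j=\int_{x_1}^z\eta_j$. The periods of $\eta_j$ are constant, so $dR_j$ is a well-defined holomorphic form on the total space of the family of curves.

\begin{prop}\label{prop:wedge}
We have
\[
dR_0\wedge\dots\wedge dR_m=P(z,t)\,y^{(m+1)s-n}\,dz\wedge dt_1\wedge\dots\wedge dt_m,
\]
where $P$ is a nonzero polynomial in $z$ of degree at most $2n-2-2(m+1)s$. In particular $(m+1)s\le n-1$.
\end{prop}
\begin{proof}
The integral of $\eta_j$ between two branch points is a fixed multiple of a period, so it is constant. Near each $x_i$, therefore, $R_j$ is a constant plus $(z-x_i)^{s/n}$ times a holomorphic function. The Jacobian is then $(z-x_i)^{(m+1)s/n-1}$ times a holomorphic function, and so $P$ is entire. Regularity over $z=\infty$ gives the bound on the degree.

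Write $R_j=(z-x_1)^\beta(c_j(t)+O(z-x_1))$, with $\beta>0$ and the $c_j$ not all identically zero. The leading coefficient of the Jacobian is $\beta\det(c,\partial_1c,\dots,\partial_mc)$. If it vanishes identically, the map $[c]$ to $\mb P^m$ has a positive-dimensional fibre through a Hodge generic point.

Prescribing $[c]$ is an algebraic condition of codimension $m$ on frames of $W_r$. By Theorem \ref{thm:AS}(2), this fibre lies in a subvariety on which the connected monodromy group of $W_r$ is a proper subgroup of $\SL_{m+1}$. By conjugation, the same holds for $W_1$. This subgroup is normal, because the subvariety contains a Hodge generic point \cite{An}, and so it is trivial. The theorem of the fixed part then makes $[\omega]$ constant on the subvariety, contrary to Proposition \ref{prop:torelli}.
\end{proof}

\begin{prop}\label{prop:dim}
Let $n\ne3,4,6$. An arithmetic subvariety has dimension $1$, except possibly when $n=10$, where it has dimension at most $2$.
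\end{prop}
\begin{proof}
Let $s$ be the largest unit less than $n/2$. It is $(n-1)/2$ for odd $n$, it is $n/2-1$ if $4\mid n$, and it is $n/2-2$ otherwise. In all cases $s>1$. If $m\ge2$, then $W_s$ is definite by Proposition \ref{prop:twins}. One of $W_{\pm s}$ has type $(1,0)$, and either way Proposition \ref{prop:wedge} gives $(m+1)s\le n-1$. This forces $n=10$ and $m=2$.
\end{proof}

\section{Arithmetic curves}\label{sec:curves}
In this section $n$ is either odd and different from $3,5,9$, or even and sufficiently large. We suppose that there is an arithmetic curve and derive a contradiction. Let $Y^\circ$ be its normalization and $Y$ the smooth completion.

Choose a unit $r=(n+a)/2$ with $r^2\not\equiv1$, as follows. Take $a=1$ if $n$ is odd and $a=4$ if $n\equiv2\pmod4$. If $4\mid n$, let $a/2$ be the least prime not dividing $n$. Thus $a=O(\log n)$. Put $s=n-r=(n-a)/2$.

By Propositions \ref{prop:twins} and \ref{prop:wedge}, $W_r$ has type $(1,0)$. The local monodromies are quasi-unipotent and act unitarily on $W_r$, so they have finite order on $W$. By Lemma \ref{lem:cusp}, every $b\in Y\setminus Y^\circ$ is simple. Such points exist because $\mc M$ is affine.

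Let $k_b$ be the largest size of a cluster at $b$, and $e_b$ the corresponding $e_S$. Since $\alpha_b=e_S(1-k_S/n)$ is independent of $S$, the number $e_b$ is the largest of the $e_S$. Put
\[
J_b=\sum_{S\text{ at }b}(k_S-1),\qquad E=\sum_be_b .
\]
The period map gives $Y$ a metric of curvature $-1$ with cone angle $2\pi\alpha_b$ at $b$. Let $4\pi\lambda$ be its area. Then $\lambda$ is the total mass of $-\frac1{2\pi}\nabla^2\log\|\omega\|$.

\subsection{An upper bound for the area}
\begin{lem}\label{lem:upper}
We have $J_b\le2r-2$ for all $b$, and
\begin{gather}
2n(2n-1)\lambda=\sum_b\sum_{S\text{ at }b}e_Sk_S(k_S-1),\label{eq:disc}\\
\sum_be_b\Big(\frac{k_br}n-3a+2\Big)\le3\lambda+\sum_b\alpha_b.\label{eq:GB}
\end{gather}
\end{lem}
\begin{proof}
Near $b$, choose $\eta_0\in W_r^0$. By \eqref{eq:small} with $\epsilon=0$, the limit of its numerator vanishes to order at least $k_S-1$ at each cluster. This limit is nonzero, because the periods of $\eta_0$ are constant. So $J_b\le2r-2$.

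The function $\|\omega\|^{n(2n-1)}\prod_{i<j}|x_i-x_j|$ does not depend on the coordinate $z$. The Poincar\'e--Lelong formula for it is \eqref{eq:disc}.

By Proposition \ref{prop:wedge}, $dR_0\wedge dR_1=P\,y^{-a}dz\wedge dt$ with $\deg P\le2a-2$. Choose $i$ with $P(x_i)\not\equiv0$. Then $\Psi_i(P\,dz/y^a)\,|dt|$ is a conformal metric on $Y^\circ$ with isolated zeros. Let $o_b$ be its order at $b$ relative to $|dt/t|$. Gauss--Bonnet for this metric and for the hyperbolic one gives
\[
\sum_bo_b\le-\chi(Y^\circ)+\frac{n-a}{n-1}\lambda\le3\lambda+\sum_b\alpha_b .
\]

Let $\varrho$ be the least order in $t$ of a coefficient of $tP$ at $b$. The order of $f'(x_i)$ is at most $(n-1)e_b$, so $o_b\ge\varrho-(a-1)e_b$. Now use the coordinate $w$ of a cluster of size $k=k_b$. There $\eta_0=O(T^{ks/n})$ by \eqref{eq:small}, and $\eta_1=O(1)$ because its norm is bounded. So $dR_0\wedge dR_1=O(T^{ks/n})\,dw\wedge dt/t$. On the other hand, by \eqref{eq:bubble} its size is $\gg|t|^\varrho|T|^{2a-1-ka/n}$. As $s+a=r$, we get $\varrho\ge e_b(kr/n-2a+1)$. This proves \eqref{eq:GB}.
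\end{proof}

For even $n$, we use $\sum_Sk_S\le2n$ in \eqref{eq:disc} to get $2n\lambda\le\sum e_bk_b$. Substituting this and $\alpha_b\le e_b$ in \eqref{eq:GB} gives
\begin{equation}\label{eq:even}
\sum_be_bk_b\le7aE,\qquad 2n\lambda\le7aE.
\end{equation}
For odd $n$, we use $J_b\le n-1$ to get $2n\lambda\le\frac{n-1}{2n-1}\sum e_bk_b$. Substituting this and $\alpha_b=e_b(1-k_b/n)$ in \eqref{eq:GB} gives
\begin{equation}\label{eq:odd}
\sum_be_bk_b\le\Big(4-\frac6{n+1}\Big)E,\qquad 2n\lambda\le\frac{2(n-1)}{n+1}E.
\end{equation}

\subsection{Boundary points with small clusters}
Call $b$ \emph{light} in the following cases: $n$ is even and $k_b\le14a$; $n\ge11$ is odd and $k_b\le4$; $n=7$ and $k_b\le3$.

\begin{prop}\label{prop:light}
At a light point all clusters have the same size $k$, and $e_b=1$. Hence the local monodromy is a rotation of order $n/\gcd(n,k)$.
\end{prop}
\begin{proof}
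Put $J=J_b$. Let $u$ span $W^0$, and let $v=v^0+\sum v^S$ span its orthogonal complement in $W$. Every $v^S$ is nonzero. Along $Y$ we have $[\omega]=[u+\tau v]$ with $|\tau|\asymp|t|^\alpha$.

Use the standard coordinates $x_i=z_S+T_Sw_i$ on $\overline{\mc M}_{0,2n}$ near $b$. The $V^0$-component of a form $g\,dz/y^s$ is holomorphic in these coordinates. If $g$ vanishes to order $j-1$ at $z_S$, then by \eqref{eq:bubble} its $V^S$-component is $T_S^{j-k_Ss/n}$ times a holomorphic function. The same applies to $\omega$, with exponent $1-k_S/n$.

By Proposition \ref{prop:torelli}, the projective classes of the components of $\omega$, together with the $T_S$, are again coordinates. So after multiplying each $T_S$ by an invertible function, the equation
\[
[\omega]=\Big[u+\tau v^0+\sum_ST_S^{1-k_S/n}v^S\Big]
\]
defines a manifold $\mc N$ with coordinates $\tau$ and the $T_S$. (We omit $\tau$ if $v^0=0$.) Our curve is given in $\mc N$ by $T_S^{1-k_S/n}=\tau$. A holomorphic function on $\mc N$ therefore restricts to a series in $\tau$ with exponents in the monoid $\Sigma$ generated by $1$ and the numbers $n/(n-k_S)$. The factor $T_S^{j-k_Ss/n}$ has exponent $\varepsilon(j,k_S)$, where
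\[
\varepsilon(j,k)=\frac{nj-ks}{n-k}=-\frac a2+\Big(j+\frac{a-k}2\Big)\frac n{n-k}.
\]

\emph{Step 1: the clusters have the same size, and $J\ge2s$.} Fix a cluster $S$ of size $k$. The first $k-1$ terms of \eqref{eq:bubble} form a basis. So there is a $j$ with $1\le j\le k-1$ such that $\langle v_r^S,g\,dz/y^s\rangle$ has leading exponent $\varepsilon(j,k)$ whenever $g$ is $(z-z_S)^{j-1}$ times a polynomial whose limit is nonzero at $z_S$. If $\deg g\le2s-2$, then $\langle v_r,g\,dz/y^s\rangle=0$ on $Y$. The leading term must then be cancelled by a term coming from $v^0$ or from another cluster.

Let $n$ be odd, so that $J\le2s$. Suppose that the assertion fails, and take $S$ of smallest size. Let $g$ vanish to order $k_{S'}-1$ at each other cluster $S'$. If the sizes are not all equal, lower this order by one at one larger cluster. Then $\deg g\le2s-2$. Since $\varepsilon(k-1,k)$ increases with $k$, the other clusters contribute only exponents greater than $\varepsilon(j,k)$. Hence $\varepsilon(j,k)\in\Sigma$. But its nonnegative values are
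\[
\frac1{n-2}\ \ (k=2),\qquad\frac{n+3}{2n-6}\ \ (k=3),\qquad\frac2{n-4},\ \frac{n+2}{n-4}\ \ (k=4).
\]
For $n\ge11$, each lies in $(0,1)$ or in $(\frac n{n-4},2)$. For $n=7$, the values that occur are $\frac15$ and $\frac54$. None lies in $\Sigma$.

Let $n$ be even. Let $g$ vanish to order $k-1$ at the other clusters of size $k$, and to order $\lfloor(k'-1)/2\rfloor$ at those of size $k'\ne k$. Put $c=j+(a-k)/2$. A cancellation gives a relation
\[
\frac{cn}{n-k}=c_0+\sum_{k'}\frac{c_{k'}n}{n-k'},\qquad c_0,c_{k'}\in\tfrac12\mb Z_{\ge0},
\]
in which $c_0>0$, or $c_{k'}>0$ for some $k'\ne k$, or $c_k>c$. All the sizes and coefficients are $O(\log n)$. So for large $n$ we may expand in $1/n$ and compare the first three terms:
\[
c=c_0+\sum c_{k'},\qquad ck=\sum c_{k'}k',\qquad ck^2=\sum c_{k'}k'^2 .
\]
These give $c_0k^2+\sum c_{k'}(k'-k)^2=0$, which excludes all three cases.

Therefore $\deg g\ge2s-1$. If $J'$ is the contribution to $J$ of the clusters of size $k$, this gives $J+J'\ge4s$. Since $J\le2r-2$, we get $J'>J/2$. This holds for every size that occurs. So only one size occurs, and $J\ge2s$.

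\emph{Step 2: $v^0=0$.} Suppose not. Put $L=2$ for odd $n$ and $L=2a+1$ for even $n$. No monomial involving a $T_S$ has an integer exponent less than $L$. So a function on $\mc N$ that vanishes on $Y$ also vanishes modulo $\tau^L$ on the curve where all $T_S=0$. On that curve we have $2n-J$ distinct points $z_l(\tau)$, with multiplicities $k_l\in\{1,k\}$.

By \eqref{eq:bubble}, the forms in $V_r^{1,0}$ with no periods near the clusters form a holomorphic subbundle of $V_r^0$ over $\mc N$. Where all $T_S=0$, it consists of the forms
\[
\eta=Q(z)\prod_l(z-z_l)^{k_ls/n-1}dz,\qquad\deg Q\le2r-2-J\le2a-2 .
\]
The class $u_r$ lies in this subbundle along $Y$. Hence some such $\eta(\tau)$ has class $u_r$ modulo $\tau^L$. We choose $z$ so that $\eta(0)$ does not vanish at infinity, and we work modulo $\tau^L$ from now on.

Scale $\omega$ to have class $u+\tau v^0$. Let $R$ and $I$ be the primitives of $\eta$ and $\omega$ based at $z_1$. The monodromy of $R$ is constant, and that of $I$ is affine in $\tau$. So the equation $R(F(z,\tau),\tau)=R(z,0)$ has a single-valued solution $F=z+O(\tau)$. Expand
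\[
I(F(z,\tau),\tau)=\sum_iI_i(z)\tau^i .
\]
The $I_i$ are holomorphic away from the $z_l$ and the zeros of $Q$ at $\tau=0$.

Consider one of these points. Let $k_*\in\{0,1,k\}$ be its multiplicity as a branch point, and put $\mu=k_*/n$. In a local coordinate $\xi$ depending on $\tau$,
\[
I=d_0+d_1\tau+\xi^{1-\mu},\qquad R=\text{const}+\xi^{s\mu}G(\xi,\tau).
\]
Here $G$ is holomorphic, and $G(\xi,0)$ has order $\nu$ with $s\mu+\nu>0$. The number $\nu$ is the order of $Q$ at the point, increased by one if $k_*=0$. Write $\xi_0$ for $\xi$ at $\tau=0$. By the implicit function theorem, $\xi\circ F$ is $\xi_0$ times a power series in $\xi_0$ and $\tau\xi_0^{-\nu}$. Thus
\[
I_i=d_i+\xi_0^{1-\mu}\varphi_i,
\]
where $\varphi_i$ has a pole of order at most $i\nu$, and $d_i=0$ for $i\ge2$.

The form $dI_1$ has class $v^0$, which is not a multiple of $u$. So it is not holomorphic on the limiting curve. At one of our points, then, $\varphi_1$ has a pole of order $\ell>1-\mu$. For odd $n$ this is a contradiction, since $Q$ is constant.

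Let $n$ be even. For $2\le i<L$, the function $yI_i/\prod(z-z_l)$ is rational. It has at most $4ai$ poles and a zero of order at least $2n-J-2\ge2s$ at infinity. So it vanishes, since $n$ is large. At the point just found we therefore have
\[
\xi\circ F=\xi_0(1+\tau\varphi_1)^{1/(1-\mu)} .
\]
Put $j=(\nu+1)\ell-\nu\ge1$. The form $\xi^{j-s\mu}dR$ is holomorphic in $\xi$. So its pullback
\[
\xi_0^{j-s\mu}(1+\tau\varphi_1)^{\varepsilon(j,k_*)}\,dR(z,0)
\]
has zero residue. Its coefficient of $\tau^{\nu+1}$ is $\binom{\varepsilon(j,k_*)}{\nu+1}$ times a form with a pole of order exactly one, and $\nu+1<L$. Hence $\varepsilon(j,k_*)\in\{0,1,\dots,\nu\}$.

If $k_*=0$, then $\ell\ge2$ and $\varepsilon(j,0)=j>\nu$, which is impossible. If $k_*>0$, then $c=j+(a-k_*)/2$ is positive and $O(a)$, and $ck_*/(n-k_*)\in\frac12\mb Z$. This is impossible for large $n$. So $v^0=0$.

\emph{Step 3.} The $T_S$ are now coordinates on $\mc N$, and their ratios are constant on $Y$. As $Y$ is the normalization of its image, each $T_S$ is a local coordinate at $b$. So $e_b=1$ and $\tau=T_S^{1-k/n}$.
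\end{proof}

\subsection{A lower bound for the area}
The monodromy of $W$ preserves a lattice, and every $W_{r'}$ is definite or a twin. So the monodromy acts discretely on the disc $\mb D=\mb B\cap\mb P(W_1)$. Let $\Gamma$ be a Fuchsian group containing it. The period map extends to a branched covering $Y\to\Gamma\backslash\mb D$.

Light points exist by \eqref{eq:even} and \eqref{eq:odd}. Let $q_1,\dots,q_l$ be the orders of the elliptic points lying under them. By Proposition \ref{prop:light}, all $q_i\ge5$.

\begin{lem}\label{lem:lower}
We have $2\lambda\ge\rho\sum_{b\text{ light}}\alpha_b$ with $\rho=1/6$. We may take $\rho=1/4$ if all $q_i=5$, $\rho=1/2$ if some $q_i\ge9$, and $\rho=4/3$ if all $q_i\ge14$.
\end{lem}
\begin{proof}
Let $2\pi\chi$ be the area of $\Gamma\backslash\mb D$, let $d$ be the degree of the covering, and put $\sigma=\sum1/q_i$. Then $2\lambda=d\chi$. The local degree at a point $b$ over the $i$th elliptic point is $\alpha_bq_i$, so $\sum_{b\text{ light}}\alpha_b\le d\sigma$. It therefore suffices to bound $\chi/\sigma$ from below.

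We use the formula $\chi=2g-2+\sum(1-1/q)>0$, where the sum is over all elliptic points. If $l\ge3$, it gives $\chi+\sigma\ge l/3$. If $l=2$, it gives $\chi+\sigma\ge1/2$. If $l=1$, it gives $\chi+\sigma\ge1/6$, and $\chi+\sigma\ge1/4$ when $q_1\le6$. All four bounds follow.
\end{proof}

\subsection{Conclusion}
\begin{prop}\label{prop:nocurves}
There is no arithmetic curve if $n$ is odd and different from $3,5,9$, or if $n$ is even and sufficiently large.
\end{prop}
\begin{proof}
Let $n$ be even. By \eqref{eq:even} and Proposition \ref{prop:light}, there are at least $E/2$ light points, and each has $\alpha_b\ge1/2$. So $E/24\le2\lambda\le7aE/n$, which fails for large $n$.

For odd $n$, let $N_k$ be the number of light points with clusters of size $k$. Suppose first that $n\ge11$. By \eqref{eq:odd}, $\sum(5-k)N_k\ge5E-\sum e_bk_b\ge\frac{n+7}{n+1}E$. Hence
\[
\rho\sum_k(n-k)N_k\le2n\lambda\le\frac{2(n-1)}{n+7}\sum_k(5-k)N_k .
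\]
This gives $\rho\le\frac{6(n-1)}{(n+7)(n-2)}<\frac12$, so all $q_i<9$. Each $q_i$ is a multiple of the corresponding $n/\gcd(n,k)$. So only $k=3$ occurs, $n$ is $15$ or $21$, and all $q_i=n/3$. The displayed inequality then reads $\frac14\le\frac7{33}$ for $n=15$ and $\frac16\le\frac{10}{63}$ for $n=21$. Both are false.

Finally let $n=7$. Let $\Lambda$ be the intersection of $W$ with the projection of $H^1(C,\mb Z)$ to $V$. The only twins are $\pm1$, so we may take for $\Gamma$ the projective unitary group of $\Lambda$. The $(1-\zeta)$-torsion of $\Jac C$ is generated by differences of ramification points, so the monodromy is trivial modulo $1-\zeta$.

At a light point the monodromy on $W$ is $1+(\zeta^{\pm k}-1)\Pi$, where $\Pi$ is the orthogonal projector onto $Kv$. Thus $\Pi$ preserves $\Lambda$, and $1-2\Pi$ is a half-turn in $\Gamma$ about the same point. Every $q_i$ is therefore divisible by $14$. By \eqref{eq:odd}, $2N_2+N_3\ge\frac34E$, and so
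\[
\tfrac43(5N_2+4N_3)\le14\lambda\le\tfrac32E\le4N_2+2N_3 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the points of $\mc A_n$ that lie in the subvarieties of Theorem \ref{thm:structure}. Their Zariski closure is defined over a number field, and its finitely many conjugates contain all but finitely many points of $\mc A_n$. So the dimension of $\overline{\mc A_n}$ is at most the largest dimension of an arithmetic subvariety, and $\mc A_n$ is finite if there are none. Proposition \ref{prop:dim} gives the upper bounds in (3). Together with Proposition \ref{prop:nocurves}, it gives the finiteness statements in (1) and (2). The remaining assertions are Proposition \ref{prop:examples}.
\end{proof}

\end{document}
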